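\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\EE{\mathbb E}
\def\M{{\mathcal M}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\Z{{\mathcal Z}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sets of matrices whose sums are non-singular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite sets of non-singular $k\times k$ matrices, and their subsets in which every sum of two elements is non-singular. Solymosi asked whether, over the real numbers, there is always such a subset containing a positive proportion of the matrices, with the proportion depending only on $k$. We show that the answer is negative for every $k\geq 2$, even for integer matrices. For integer matrices with entries at most $H$ in absolute value, we find that the best proportion which can be guaranteed is $(\log H)^{-k(k-1)/2}$, up to a power of $\log\log H$. It follows that, for $k\geq 2$, the regular graph of the $k\times k$ matrices over any field of characteristic zero has infinite fractional chromatic number.
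\end{abstract}

\section{Introduction}

The behaviour of non-singular matrices under addition is recorded by the \textit{regular graph} $\Gamma_k(K)$ of the algebra of $k\times k$ matrices over a field $K$. Its vertices are the elements of $GL_k(K)$, and two of them are adjacent when their sum is singular. Graphs of this kind go back to the work of Anderson and Badawi \cite{AB} on commutative rings. Akbari, Jamaali and Seyed Fakhari \cite{AJF} proved that, outside characteristic $2$, the cliques of $\Gamma_k(K)$ have size bounded in terms of $k$ alone, and it was then asked whether the chromatic number is finite; see \cite[Problem 525]{Cameron}. Tomon \cite{Tomon} showed that $\Gamma_k(\FF_q)$ has chromatic number at least $(q/4)^{\lfloor k/2\rfloor}$ for odd $q$. Bardestani and Mallahi-Karai \cite{BM} ruled out finite Borel colourings over local fields of characteristic zero, for $k\geq2$.

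Solymosi \cite{Solymosi} considered the corresponding density questions. He proved that in any finite set $\M$ of non-singular $k\times k$ matrices, in characteristic other than $2$, a proportion of the pairs depending only on $k$ have a non-singular sum. As one of the most important questions left open, he posed the following \cite[Problem 3]{Solymosi}. \textit{Is there, for each $k$, a constant $c>0$ such that every finite set $\M$ of non-singular real $k\times k$ matrices has a subset of size at least $c\,\#\M$ in which all sums of two elements are non-singular?} He observed that Ramsey theory provides such a subset whose size is a fixed positive power of $\#\M$, and expected a much better bound to hold. In the other direction, the diagonal matrices with entries $\pm1$ show that $c$ cannot exceed $2^{-k}$. For $k=1$ one can take $c=1/2$, by keeping the numbers of the more common sign.

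Here we show that no such constant exists for any $k\geq2$. Our examples consist of integer matrices, and for these we determine the rate of decay. Let $c_k(H)$ be the largest proportion which can be guaranteed for sets of non-singular integer matrices with entries at most $H$ in absolute value. Our main result (Theorem~\ref{main}) is that
\[
\frac{1}{(\log H)^{\binom k2}}\ \ll\ c_k(H)\ \ll\ \frac{(\log\log H)^{\binom k2+1}}{(\log H)^{\binom k2}},
\]
with implied constants depending only on $k$. The lower bound comes from triangular matrices modulo a small prime, so the theorem says that this simple way of choosing a subset is essentially the best possible.

For the upper bound we use a Fourier argument with signed weights, in the tradition of Delsarte \cite{Delsarte}, together with the circle method. Fourier analysis was used for the regular graph in \cite{BM}, and our parametrisation of matrices extends the reduction made there to the graph of a hyperbola. Related arguments over the integers were used by Davies \cite{Davies} for the chromatic number of Minkowski space, and by G\"o\"os, Harms, Richter and Sofronova \cite{GHRS} for the communication complexity of point--line incidence. Quadrics and incidences can be encoded by singular sums of larger matrices, so for larger $k$ the qualitative statement is close in spirit to these works. We know of no earlier result which gives the case $k=2$ or the exponent $\binom k2$. To obtain them we need two further steps. The first is a choice of weights which cancels, for all the relevant primes $p$ at once, the frequencies not of full rank modulo $p$. The second is a change of scale, selected by a pigeonhole argument for entropy like that of Tao \cite{Tao}, which removes the obstructions coming from small primes and from signs.

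Section 2 contains notation and some elementary lemmas, and Section 3 the lower bound. In Section 4 we construct the weights and estimate their Fourier transform. The upper bound and its consequences are proved in Section 5.

\section{Preliminaries}

We fix $k\geq2$ and put $m=k-1$. Constants implied by $O$, $\ll$, $\gg$ and $\asymp$ depend only on $k$. Vectors are columns. For a vector or matrix $A$, we write $|A|$ for the largest absolute value of an entry, and $A^\top$ for the transpose. For real $t$, we write $\|t\|$ for the distance to the nearest integer, and $e(t)=\exp(2\pi it)$. The symbol $\EE$ denotes an average over a finite set. Logarithms are natural, $p$ is always a prime, and $\mu$ is the M\"obius function.

\begin{definition}
A set of real $k\times k$ matrices is \textit{sum-regular} if $\det(A+B)\neq0$ for all $A$ and $B$ in the set. For $H\geq2$, we let $c_k(H)$ be the largest $c$ such that every set $\M$ of non-singular $k\times k$ integer matrices $A$ with $|A|\leq H$ has a sum-regular subset of size at least $c\,\#\M$.
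\end{definition}

We use the following classical estimates for large $t$ (see \cite{MV}). There are $O(t/\log t)$ primes up to $t$, and
\begin{gather*}
\sum_{p\leq t}\log p\asymp t,\qquad \sum_{t<p\leq2t}\log p\geq \frac t2,\\
\sum_{p\leq t}\frac1p=\log\log t+O(1),\qquad \prod_{p\leq t}\Big(1-\frac1p\Big)\asymp\frac1{\log t}.
\end{gather*}
Summing a geometric series shows that, for a set $J$ of $N$ consecutive integers,
\begin{equation}\label{geom}
|\EE_{n\in J}\,e(nt)|\leq \frac1{2N\|t\|}.
\end{equation}

We write $\Ent$ for Shannon entropy. We need the chain rule, the fact that conditioning does not increase entropy, and Pinsker's inequality in the following form: a distribution on $N$ points at total variation distance $\Delta$ from the uniform distribution has entropy at most $\log N-2\Delta^2$. These can be found in \cite{CT}.

Our matrices will be parametrised by the additive group
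\[
\Lambda=\ZZ^m\times\ZZ^m\times M_m(\ZZ).
\]
For $(x,y,Z)\in\Lambda$, put
\[
A(x,y,Z)=\begin{pmatrix}1&y^\top\\ 2x&2xy^\top-Z\end{pmatrix}\in M_k(\ZZ).
\]
Distinct triples give distinct matrices. We call a subset of $\Lambda$ sum-regular if the corresponding set of matrices is.

\begin{lemma}\label{param}
We have $\det A(x,y,Z)=\det(-Z)$ and
\[
\det\big(A(x,y,Z)+A(x',y',Z')\big)=2\det\big((x-x')(y-y')^\top-Z-Z'\big).
\]
\end{lemma}

\begin{proof}
Take the Schur complement of the top left entry. In the first case it is $-Z$. In the second the entry is $2$, and the complement is
\[
2xy^\top+2x'y'^\top-Z-Z'-(x+x')(y+y')^\top=(x-x')(y-y')^\top-Z-Z'.\qedhere
\]
\end{proof}

By a \textit{measure} we mean a finitely supported real function $\lambda$ on $\Lambda$, which may take negative values. A measure on some of the three factors is regarded as a measure on $\Lambda$ by setting the other coordinates equal to zero. A \textit{frequency} is a triple $\theta=(\alpha,\beta,\Gamma)\in\RR^m\times\RR^m\times M_m(\RR)$, and we put
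\[
\widehat\lambda(\theta)=\sum_{(u,v,S)\in\Lambda}\lambda(u,v,S)\,e\big(\alpha^\top u+\beta^\top v+\tr(\Gamma^\top S)\big).
\]
For a finite set $F\subseteq\Lambda$, define
\[
N_\lambda(F)=\sum_{(x,y,Z)\in F}\ \sum_{(x',y',Z')\in F}\lambda(x-x',\,y-y',\,Z+Z').
\]

\begin{lemma}\label{count}
Let $\lambda$ be a measure and let $F\subseteq\Lambda$ be finite.
\begin{itemize}
\item[(i)] We have $|N_\lambda(F)|\leq\#F\cdot\sup_\theta|\widehat\lambda(\theta)|$.
\item[(ii)] If $F$ is sum-regular, and $\det(S-uv^\top)=0$ whenever $\lambda(u,v,S)\neq0$, then $N_\lambda(F)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F^*=\{(x,y,-Z):(x,y,Z)\in F\}$. Then $N_\lambda(F)$ is the inner product of $1_F$ and $\lambda*1_{F^*}$, so (i) follows from Parseval's identity and the Cauchy--Schwarz inequality. In (ii), every term of the sum vanishes by Lemma~\ref{param}.
\end{proof}

The next statement is a version of a lemma of Vinogradov; compare \cite[Lemma 3.2]{GT}.

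\begin{lemma}\label{vino}
Let $0<\delta\leq1$, $0<\varepsilon\leq\delta/8$ and $N\geq2/\delta$, and let $\gamma,b\in\RR$. Suppose that $\|\gamma u+b\|\leq\varepsilon$ for at least $\delta N$ integers $u$ in an interval of length $N$. Then $\|q\gamma\|\leq32\varepsilon/(\delta^2N)$ for some positive integer $q\leq2/\delta$.
\end{lemma}

\begin{proof}
Two of these integers differ by some $q\leq2/\delta$, and then $\xi=\|q\gamma\|$ is at most $2\varepsilon$. We may assume that $\xi>0$. At least $\delta N/q$ of the integers lie in one residue class modulo $q$. Thus, for some $b'\in\RR$, we have $\|b'+\xi t\|\leq\varepsilon$ for at least $\delta N/q$ integers $t$ in an interval of length $N/q$. The numbers $b'+\xi t$ come within $\varepsilon$ of at most $\xi N/q+2$ integers, and each of these accounts for at most $2\varepsilon/\xi+1\leq4\varepsilon/\xi$ values of $t$. Hence $\delta N/q\leq4\varepsilon N/q+8\varepsilon/\xi$. Since $4\varepsilon\leq\delta/2$, this gives $\xi\leq16\varepsilon q/(\delta N)$, which suffices.
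\end{proof}

\section{The lower bound}

Large sum-regular subsets can be found by the standard device of reducing modulo a well-chosen small prime.

\begin{theorem}\label{lower}
For all $H\geq2$ we have $c_k(H)\gg(\log H)^{-\binom k2}$.
\end{theorem}

\begin{proof}
Let $\M$ be a set of non-singular integer matrices with entries at most $H$ in absolute value. Let $t$ be the larger of $4\log(k!H^k)$ and a sufficiently large absolute constant, so that $t\ll\log H$. For each $A\in\M$, the sum of $\log p$ over the primes dividing $\det A$ is at most $t/4$. The sum of $\log p$ over all primes in $(t,2t]$ is at least $t/2$. By averaging, some prime $p\in(t,2t]$ divides at most half of the determinants of the elements of $\M$.

Let $\mathcal T\subseteq GL_k(\FF_p)$ consist of the upper triangular matrices with all diagonal entries in $\{1,\dots,(p-1)/2\}$. The sum of two elements of $\mathcal T$ is invertible, and
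\[
\frac{\#\mathcal T}{\#GL_k(\FF_p)}\geq\Big(\frac{p-1}2\Big)^kp^{\binom k2-k^2}\geq3^{-k}p^{-\binom k2}.
\]
For each $g\in GL_k(\FF_p)$, the matrices in $\M$ whose reductions lie in $g\mathcal T$ form a sum-regular set. Averaged over $g$, this set has size at least $\frac12\,3^{-k}p^{-\binom k2}\#\M$.
\end{proof}

\section{A signed measure}\label{secmeasure}

In view of Lemma~\ref{count}, we seek a measure $\nu$ which is supported where $S-uv^\top$ is singular, but whose Fourier transform is close to that of a well spread probability measure $\omega$.

\subsection{The construction}

Let $P$ be an integer, which from now on is assumed to be sufficiently large in terms of $k$. Put
\[
R=P^{\binom k2},\qquad T=R^{m^2+3},\qquad D=\exp(\log R\,\log T),\qquad \eta=\frac1{20m}.
\]
Let $\Pi$ be the product of the primes in $(P,T]$. Let $Q$ be the least common multiple of the positive integers up to $T$ which have no prime factor greater than $P$. The prime factors of $Q$ are exactly the primes up to $P$, and each prime power dividing $Q$ is at most $T$. Since $\log T\asymp\log P$, we obtain
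\begin{equation}\label{sizeQ}
\log Q\asymp P,\qquad\text{and hence}\qquad Q\geq DT^2R.
\end{equation}

Let $X$ and $Y$ be powers of $Q$, each at least $Q^4$. None of the implied constants below depends on $X$ or $Y$. Put
\[
\U=\{u\in\ZZ^m:|u|\leq\eta X\},\qquad \V=\{v\in\ZZ^m:|v|\leq\eta Y\}.
\]
We use the following probability measures.
\begin{itemize}
\item $\tau$ is the distribution of $(u,v,uv^\top)$, for $(u,v)$ uniform in $\U\times\V$.
\item For $1\leq d\leq D$, $\sigma_d$ is the distribution of the matrix $uv^\top$, for $(u,v)$ uniform in $(\U\cap d\ZZ^m)\times\V$.
\item $\kappa'$ is uniform on the pairs $(Qa,Qb)$ with $a,b\in\ZZ^m$, $|a|<X/Q^2$ and $|b|<Y/Q^2$.
\item $\kappa''$ is uniform on the matrices $QW$ with $W\in M_m(\ZZ)$ and $|W|<XY/Q^2$.
\end{itemize}
For $1\leq j\leq m-1$, define the signed measure
\[
\rho_j=\prod_{p\mid\Pi}(1-p^{-j})^{-1}\sum_{d\mid\Pi,\ d\leq D}\frac{\mu(d)}{d^j}\,\sigma_d.
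\]
Finally, put $\kappa=\kappa'*\kappa''$ and
\[
\nu=\tau*\rho_1*\dots*\rho_{m-1},\qquad \omega=\tau*\sigma_1^{*(m-1)}*\kappa*\kappa.
\]
When $k=2$ this means that $\nu=\tau$ and $\omega=\tau*\kappa*\kappa$. Each $\rho_j$ is supported on matrices of rank at most $1$. So $S-uv^\top$ has rank at most $m-1$ on the support of $\nu$, and Lemma~\ref{count}(ii) applies to $\nu$.

\begin{lemma}\label{sieve}
We have
\[
\prod_{p\mid\Pi}\Big(1-\frac1p\Big)^{-1}\ll1,\qquad\sum_{d\mid\Pi}\frac1d\ll1,\qquad\sum_{d\mid\Pi,\ d>D}\frac1d\ll\frac1R.
\]
In particular, $\widehat\rho_j(\theta)\ll1$ for all $j$ and $\theta$.
\end{lemma}

\begin{proof}
Since $T$ is a fixed power of $P$, we have $\sum_{p\mid\Pi}1/p\ll1$. This gives the first two bounds, and hence the last assertion. For the third bound, let $s=1/\log T$. Then $D^s=R$, and $p^s<3$ for $p\mid\Pi$. The sum is therefore at most
\[
D^{-s}\sum_{d\mid\Pi}d^{s-1}\leq\frac1R\prod_{p\mid\Pi}\Big(1+\frac3p\Big)\ll\frac1R.\qedhere
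\]
\end{proof}

\subsection{Exponential sums}

We say that a frequency $\theta$ is \textit{major} if it can be written as $\theta_0+\theta_1$, with $\theta_i=(\alpha_i,\beta_i,\Gamma_i)$, where the entries of $\theta_0$ are rational with least common denominator $q\leq T$, and
\[
|\alpha_1|\leq\frac TX,\qquad|\beta_1|\leq\frac TY,\qquad|\Gamma_1|\leq\frac T{XY}.
\]
In this situation, $G$ will denote the finite subgroup of $(\QQ/\ZZ)^m$ generated by the columns of $\Gamma_0$. The primes dividing $\#G$ are exactly those dividing the denominator of some entry of $\Gamma_0$.

\begin{lemma}\label{minor}
If $|\widehat\tau(\theta)|\geq1/R$, then $\theta$ is major.
\end{lemma}

\begin{proof}
Write $\theta=(\alpha,\beta,\Gamma)$ and $\Gamma=(\gamma_{ij})$, so that
\[
\widehat\tau(\theta)=\EE_{u\in\U}\,\EE_{v\in\V}\,e(\alpha^\top u+\beta^\top v+u^\top\Gamma v).
\]
Fix $i$ and $j$. For some choice of all the variables other than $u_i$ and $v_j$, the average over these two has modulus at least $1/R$. So there is $b\in\RR$ with
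\[
\EE_{u_i}\big|\EE_{v_j}\,e\big((\gamma_{ij}u_i+b)v_j\big)\big|\geq\frac1R.
\]
For a proportion at least $1/(2R)$ of the values of $u_i$, the inner average has modulus at least $1/(2R)$. For these values, $\|\gamma_{ij}u_i+b\|\ll R/Y$ by \eqref{geom}. Lemma~\ref{vino}, with $N=2\eta X$ and $\delta=1/(4R)$, gives a positive integer $q_{ij}\leq8R$ such that $\|q_{ij}\gamma_{ij}\|\ll R^3/(XY)$. Let $q'$ be the product of all the $q_{ij}$. Then $q'\leq(8R)^{m^2}\leq T$, and $\Gamma=\Gamma_0+\Gamma_1$ with $q'\Gamma_0$ integral and $|\Gamma_1|\ll R^3/(XY)$.

Next, there is some $v\in\V$ for which the average over $u$ has modulus at least $1/R$. By \eqref{geom}, every entry of $\alpha+\Gamma v$ is then within $O(R/X)$ of an integer. Since $|\Gamma_1v|\ll R^3/X$, every entry of $\alpha$ is within $O(R^3/X)$ of a multiple of $1/q'$. In the same way, every entry of $\beta$ is within $O(R^3/Y)$ of a multiple of $1/q'$. As $T\geq R^4$, the frequency is major.
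\end{proof}

\begin{lemma}\label{major}
Let $\theta=\theta_0+\theta_1$ be major, with $q$ and $G$ as above.
\begin{itemize}
\item[(i)] We have $|\widehat\tau(\theta)|\leq1/\#G+O(1/R)$.
\item[(ii)] If some prime divides $q$ but not $\#G$, then $\widehat\tau(\theta)\ll1/R$.
\item[(iii)] There is a number $J$ with $|J|\leq1$ such that, for all $1\leq d\leq D$,
\[
\widehat\sigma_d(\theta)=\frac J{\#(dG)}+O(1/R).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $1\leq d\leq D$, put
\[
\Phi_d(\theta)=\EE_{u\in\U\cap d\ZZ^m}\,\EE_{v\in\V}\,e(\alpha^\top u+\beta^\top v+u^\top\Gamma v).
\]
Then $\widehat\tau(\theta)=\Phi_1(\theta)$ and $\widehat\sigma_d(\theta)=\Phi_d(0,0,\Gamma)$. Let $J(\theta_1)$ be the mean value of $e(\alpha_1^\top u+\beta_1^\top v+u^\top\Gamma_1v)$ over the real box given by $|u|\leq\eta X$ and $|v|\leq\eta Y$. On this box, the partial derivatives of this function are $O(T/X)$ in $u$ and $O(T/Y)$ in $v$.

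Split the average defining $\Phi_d$ according to the classes of $u/d$ and $v$ modulo $q$. Each pair of classes has weight $q^{-2m}(1+O(dq/X+q/Y))$, and the factor coming from $\theta_0$ is constant on it. The average over it of the factor coming from $\theta_1$ is a Riemann sum, equal to $J(\theta_1)+O(dqT/X+qT/Y)$. By \eqref{sizeQ}, it follows that
\begin{equation}\label{approx}
\Phi_d(\theta)=\Psi_d(\theta_0)J(\theta_1)+O(1/R),
\end{equation}
where
\[
\Psi_d(\theta_0)=\EE_{u,v\in(\ZZ/q\ZZ)^m}\,e(d\alpha_0^\top u+\beta_0^\top v+du^\top\Gamma_0v).
\]
The same formula holds for $(0,0,\Gamma)$, with $(0,0,\Gamma_i)$ in place of $\theta_i$.

In $\Psi_d(\theta_0)$, the average over $u$ vanishes unless $d(\alpha_0+\Gamma_0v)$ is integral. Moreover, $\Gamma_0v$ is uniformly distributed in $G$. Hence $|\Psi_1(\theta_0)|\leq1/\#G$ and $\Psi_d(0,0,\Gamma_0)=1/\#(dG)$. Together with \eqref{approx}, this proves (i) and (iii).

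A prime as in (ii) divides a denominator of $\alpha_0$ or $\beta_0$, but no denominator of $\Gamma_0$. So either $\alpha_0+\Gamma_0v$ is never integral, or $\beta_0+\Gamma_0^\top u$ is never integral. In both cases $\Psi_1(\theta_0)=0$.
\end{proof}

We can now compare the two measures.

\begin{proposition}\label{compare}
For every frequency $\theta$ we have $\widehat\nu(\theta)-\widehat\omega(\theta)\ll1/R$.
\end{proposition}

\begin{proof}
Both transforms are products of $\widehat\tau(\theta)$ with a bounded number of bounded factors. By Lemma~\ref{minor}, we may therefore assume that $\theta=\theta_0+\theta_1$ is major.

Define $r_p$ by $\#(G/pG)=p^{r_p}$. Then $0\leq r_p\leq m$, and $\prod_pp^{r_p}$ divides $\#G$. For square-free $d$ we have $\#(dG)=\#G\prod_{p\mid d}p^{-r_p}$. We insert Lemma~\ref{major}(iii) into the definition of $\rho_j$, and use Lemma~\ref{sieve} to remove the restriction $d\leq D$. This gives
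\begin{equation}\label{euler}
\widehat\rho_j(\theta)=\frac J{\#G}\prod_{p\mid\Pi}\frac{1-p^{r_p-j}}{1-p^{-j}}+O(1/R),
\end{equation}
and consequently
\begin{equation}\label{eulerbound}
|\widehat\rho_j(\theta)|\leq\prod_{p\mid\Pi}\frac{|p^{j-r_p}-1|}{p^j-1}+O(1/R).
\end{equation}
Every factor of the last product is at most $1$.

Suppose first that $q$ has no prime factor greater than $P$. Then $r_p=0$ for all $p\mid\Pi$, so \eqref{euler} and Lemma~\ref{major}(iii) give $\widehat\rho_j(\theta)=\widehat\sigma_1(\theta)+O(1/R)$. Also $q$ divides $Q$, and $\kappa$ is supported on $Q\Lambda$. Hence
\[
\widehat\kappa(\theta)=\widehat\kappa(\theta_1)=1+O(T/Q)=1+O(1/R),
\]
and the result follows in this case.

Suppose now that $q$ has a prime factor $p>P$, which necessarily divides $\Pi$. We show that both transforms are $O(1/R)$. Since $q$ does not divide $Q$, some entry of $Q\theta_0$ is at distance at least $1/T$ from the integers. The entries of $Q\theta_1$ are at most $T/Q^3\leq1/(2T)$ in absolute value. The transform $\widehat\kappa(\theta)$ is a product of averages of the form \eqref{geom}, one for each entry of $Q\theta$, and each has at least $Q^2$ terms. Thus $\widehat\kappa(\theta)\ll T/Q^2$, and so $\widehat\omega(\theta)\ll1/R$.

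It remains to bound $\widehat\nu(\theta)$. If $r_p=0$, then $\widehat\tau(\theta)\ll1/R$ by Lemma~\ref{major}(ii). If $r_p=j$ with $1\leq j\leq m-1$, then $\widehat\rho_j(\theta)\ll1/R$ by \eqref{eulerbound}. If $r_p=m$, then Lemma~\ref{major}(i) and \eqref{eulerbound} give
\[
|\widehat\tau(\theta)|\leq p^{-m}+O(1/R),\qquad|\widehat\rho_j(\theta)|\leq2p^{-j}+O(1/R)\quad(1\leq j\leq m-1).
\]
Since $1+2+\dots+m=\binom k2$ and $p>P$, the product of these is $O(1/R)$.
\end{proof}

\begin{remark}
Negative weights are what produce the exponent $\binom k2$. With $\sigma_1$ in place of each $\rho_j$, a frequency of rank $1$ modulo a prime $p>P$ would contribute $p^{-m}$, and we would obtain only the exponent $k-1$. The measure $\rho_j$ is designed to cancel the frequencies of rank $j$.
\end{remark}

\section{The upper bound}

We keep the notation of Section~\ref{secmeasure}. Let $\Z$ be the set of non-singular matrices $Z\in M_m(\ZZ)$ with $|Z|\leq\eta^2XY/16$. This set depends on $X$ and $Y$ only through their product. It contains all the strictly diagonally dominant matrices in the given range, so
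\begin{equation}\label{sizeZ}
\#\Z\asymp(XY)^{m^2}.
\end{equation}

\subsection{Sets with spread fibres}

Consider the box
\[
\B=\{0,\dots,X-1\}^m\times\{0,\dots,Y-1\}^m.
\]
Write each coordinate in base $Q$, using $\log_QX$ or $\log_QY$ digits as appropriate. A \textit{cell} is a subset of $\B$ obtained by prescribing the lowest and the highest digit of every coordinate. There are $Q^{4m}$ cells. Each is a product of arithmetic progressions with common difference $Q$, of which $m$ have length $X/Q^2$ and $m$ have length $Y/Q^2$.

\begin{definition}
A set $E\subseteq\B$ is \textit{spread} if at least three quarters of the cells $\C$ satisfy
\[
\frac{\#(E\cap\C)}{\#\C}\geq\frac{\#E}{2\,\#\B}.
\]
The \textit{fibres} of a set $F\subseteq\B\times\Z$ are the sets $F_Z=\{(x,y):(x,y,Z)\in F\}$, for $Z\in\Z$.
\end{definition}

Note that the empty set is spread. We shall bound the size of a sum-regular set with spread fibres, using the following estimate.

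\begin{lemma}\label{local}
For every $S\in M_m(\ZZ)$ with $|S|\leq\eta^2XY/8$, we have
\[
(\sigma_1^{*m}*\kappa''*\kappa'')(S)\gg\frac1{(XY)^{m^2}\log P}.
\]
\end{lemma}

\begin{proof}
Put $\ell=XY/Q^2$. We have $(\kappa''*\kappa'')(QW)\geq(4\ell)^{-m^2}$ for every integer matrix $W$ with $|W|<\ell$. The measure $\sigma_1^{*m}$ is the distribution of $UV$, where $U$ and $V$ are independent and uniformly distributed integer matrices with $|U|\leq\eta X$ and $|V|\leq\eta Y$. It is therefore enough to show that the event
\begin{equation}\label{event}
UV\equiv S\pmod Q,\qquad|UV-S|<XY/Q
\end{equation}
has probability $\gg Q^{-2m^2}/\log P$.

Say that $U$ is good if it is invertible modulo $Q$ and $|U-\frac12\eta XI_m|\leq\eta X/(4m)$. Each residue class modulo $Q$ contains $\gg(X/Q)^{m^2}$ matrices satisfying this inequality. The proportion of classes which are invertible is
\[
\prod_{p\leq P}\prod_{i=1}^m(1-p^{-i})\gg\frac1{\log P}.
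\]
So $U$ is good with probability $\gg1/\log P$.

Let $U$ be good. Then $|Uz|\geq\frac14\eta X|z|$ for all $z\in\RR^m$, so the real matrix $V_0=U^{-1}S$ satisfies $|V_0|\leq\eta Y/2$. The congruence in \eqref{event} determines one residue class for $V$. This class contains at least $(Y/Q^2)^{m^2}$ matrices with $|V-V_0|\leq Y/Q$. Each of them satisfies $|V|\leq\eta Y$ and
\[
|UV-S|=|U(V-V_0)|\leq m\eta XY/Q<XY/Q.
\]
Hence, given $U$, the event \eqref{event} has probability $\gg Q^{-2m^2}$.
\end{proof}

\begin{proposition}\label{spread}
Let $F\subseteq\B\times\Z$ be sum-regular, and suppose that all its fibres are spread. Then
\[
\#F\ll\frac{\log P}R\,\#\B\,\#\Z.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{count}(ii) we have $N_\nu(F)=0$. Applying Lemma~\ref{count}(i) to $\omega-\nu$ and using Proposition~\ref{compare}, we obtain
\begin{equation}\label{upperN}
N_\omega(F)\ll\frac{\#F}R.
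\end{equation}

To bound $N_\omega(F)$ from below, put
\[
\omega_0=\tau*\sigma_1^{*(m-1)}*\kappa''*\kappa'',\qquad g_Z=\kappa'*1_{F_Z},
\]
so that $g_Z$ is a non-negative function on $\ZZ^m\times\ZZ^m$. Since $\omega=\omega_0*\kappa'*\kappa'$ and $\kappa'$ is symmetric,
\begin{equation}\label{expand}
N_\omega(F)=\sum_{Z,Z'\in\Z}\ \sum_{w\in\U\times\V}\omega_0(w,Z+Z')\sum_{z\in\ZZ^m\times\ZZ^m}g_Z(z)\,g_{Z'}(z-w).
\end{equation}

If $z$ belongs to a cell $\C$, then $z-\C$ lies in the support of $\kappa'$, which has at most $4^m\#\C$ elements. Thus $g_Z(z)\geq4^{-m}\#(F_Z\cap\C)/\#\C$. As $F_Z$ is spread, there is a set $\B_Z\subseteq\B$ of size at least $\frac34\#\B$ on which $g_Z\gg\#F_Z/\#\B$.

For $w\in\U\times\V$, the union of $\B$ and $\B+w$ has at most $(1+2m\eta)\#\B=\frac{11}{10}\#\B$ elements. So $\B_Z$ and $\B_{Z'}+w$ have at least $\frac25\#\B$ elements in common, and the innermost sum in \eqref{expand} is $\gg\#F_Z\,\#F_{Z'}/\#\B$. The measure $\omega_0$ is non-negative, and by Lemma~\ref{local} and \eqref{sizeZ},
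\[
\sum_w\omega_0(w,Z+Z')=(\sigma_1^{*m}*\kappa''*\kappa'')(Z+Z')\gg\frac1{\#\Z\,\log P}.
\]
Summing over $Z$ and $Z'$, we find that
\[
N_\omega(F)\gg\frac{(\#F)^2}{\#\B\,\#\Z\,\log P}.
\]
Comparison with \eqref{upperN} completes the proof.
\end{proof}

\subsection{Changing the scale}

The condition in Lemma~\ref{param} involves $x$ and $y$ only through $(x-x')(y-y')^\top$. We can therefore pass to a finer scale in $x$, provided that we pass to a correspondingly coarser scale in $y$. We show that, at some scale, at least half of any dense set lies in spread fibres.

Put $L=\lceil128\log R\rceil$ and $n=2L+2$. From now on, $\Z$ is the set defined above for $XY=Q^{2L+6}$. Let
\[
\Omega=\{0,\dots,Q^n-1\}^m\times\{0,\dots,Q^n-1\}^m\times\Z.
\]
For $(x,y,Z)\in\Omega$, number the base $Q$ digits of each coordinate of $x$ and $y$ from $0$ to $n-1$. For $0\leq s<L$, let $\xi_s$ be the list of the $2m$ digits in positions $s$ and $n-1-s$ of the coordinates of $x$. Let $\zeta_s$ be the corresponding list for $y$. We write $\xi_{<s}$ for $(\xi_0,\dots,\xi_{s-1})$, and define $\zeta_{<s}$ similarly.

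Given $0\leq s<L$, put $t=L-1-s$. An \textit{$s$-window} is a subset of $\Omega$ obtained by prescribing $\xi_{<s}$ and $\zeta_{<t}$. It has the form
\begin{equation}\label{window}
\{(x_0+Q^sx,\ y_0+Q^ty,\ Z):(x,y,Z)\in\B\times\Z\},
\end{equation}
where $\B$ is the box with $X=Q^{n-2s}$ and $Y=Q^{n-2t}$. Note that $X,Y\geq Q^4$ and $XY=Q^{2L+6}$, as required. We identify the window with $\B\times\Z$ by means of \eqref{window}. The cell containing $(x,y)$ is then given by the pair $(\xi_s,\zeta_t)$. For each $s$, the $s$-windows partition $\Omega$, and so any $F\subseteq\Omega$ is partitioned into its fibres in the various $s$-windows.

\begin{lemma}\label{entropy}
Let $F\subseteq\Omega$, with $\#F\geq\#\Omega/R$. Then, for some $0\leq s<L$, at least half of the elements of $F$ lie in spread fibres of $F$ in the $s$-windows.
\end{lemma}

\begin{proof}
Choose $(x,y,Z)$ uniformly at random from $F$. Then
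\[
\Ent(x\mid y,Z)=\log\#F-\Ent(y,Z)\geq mn\log Q-\log R.
\]
The digits of $x$ not listed in $\xi_0,\dots,\xi_{L-1}$ have entropy at most $m(n-2L)\log Q$. By the chain rule, it follows that
\[
\sum_{s=0}^{L-1}\big(2m\log Q-\Ent(\xi_s\mid\xi_{<s},y,Z)\big)\leq\log R.
\]
In the same way,
\[
\sum_{t=0}^{L-1}\big(2m\log Q-\Ent(\zeta_t\mid\zeta_{<t},x,Z)\big)\leq\log R.
\]
For $t=L-1-s$, the chain rule and monotonicity under conditioning give
\[
\Ent(\xi_s,\zeta_t\mid\xi_{<s},\zeta_{<t},Z)\geq\Ent(\xi_s\mid\xi_{<s},y,Z)+\Ent(\zeta_t\mid\zeta_{<t},x,Z).
\]
Hence there is an $s$ for which
\begin{equation}\label{deficit}
4m\log Q-\Ent(\xi_s,\zeta_t\mid\xi_{<s},\zeta_{<t},Z)\leq\frac{2\log R}L\leq\frac1{64}.
\end{equation}

Conditioning on $(\xi_{<s},\zeta_{<t},Z)$ selects a fibre. The left side of \eqref{deficit} is thus the expectation of a non-negative quantity, namely the amount by which the entropy of the cell of a random element of the fibre falls short of $\log Q^{4m}$. If the fibre is not spread, then more than a quarter of the cells have probability less than $\frac12Q^{-4m}$. The distribution of the cell is then at total variation distance more than $1/8$ from uniform, and by Pinsker's inequality the shortfall exceeds $1/32$. By \eqref{deficit}, this happens with probability at most $1/2$.
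\end{proof}

We can now give the examples.

\begin{theorem}\label{construction}
Let $P$ be sufficiently large, and let
\[
\M=\{A(x,y,Q^{L-1}Z):(x,y,Z)\in\Omega\}.
\]
Then the following hold.
\begin{itemize}
\item[(i)] The elements of $\M$ are non-singular integer matrices, with entries at most $\exp(O(P\log P))$ in absolute value.
\item[(ii)] We have $\log\#\M\asymp P\log P$.
\item[(iii)] Every sum-regular subset of $\M$ has size $O\big(P^{-\binom k2}(\log P)\,\#\M\big)$.
\end{itemize}
\end{theorem}

\begin{proof}
The matrices are non-singular by Lemma~\ref{param}. Their entries are at most $2Q^{2n}+Q^{3L+5}\leq Q^{4L+5}$ in absolute value, and $\#\M=\#\Omega\geq Q^{2mn}$. Since $L\asymp\log P$, parts (i) and (ii) follow from \eqref{sizeQ}.

For (iii), let $F\subseteq\Omega$ correspond to a sum-regular subset of $\M$. We may assume that $\#F\geq\#\Omega/R$. Choose $s$ as in Lemma~\ref{entropy}, and delete from $F$ all the fibres which are not spread. This leaves a set $F'$ with $\#F'\geq\#F/2$.

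Consider two elements of $F'$ in the same $s$-window, with coordinates $(x,y,Z)$ and $(x',y',Z')$ in the sense of \eqref{window}. Since $s+t=L-1$, Lemma~\ref{param} shows that the sum of the corresponding elements of $\M$ has determinant
\[
2Q^{m(L-1)}\det\big((x-x')(y-y')^\top-Z-Z'\big),
\]
and this is non-zero by assumption. So the part of $F'$ in each window, viewed as a subset of $\B\times\Z$, is sum-regular and has spread fibres. We apply Proposition~\ref{spread} to each window and add the results. This gives $\#F'\ll\#\Omega\,(\log P)/R$, as required.
\end{proof}

\begin{theorem}\label{main}
Let $k\geq2$. For all sufficiently large $H$,
\[
\frac{1}{(\log H)^{\binom k2}}\ \ll\ c_k(H)\ \ll\ \frac{(\log\log H)^{\binom k2+1}}{(\log H)^{\binom k2}}.
\]
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{lower}. For the upper bound, let $C\geq1$ be a constant such that the entries in Theorem~\ref{construction}(i) are at most $\exp(CP\log P)$ in absolute value. Take
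\[
P=\Big\lfloor\frac{\log H}{C\log\log H}\Big\rfloor.
\]
Then $CP\log P\leq\log H$, and so $c_k(H)\ll P^{-\binom k2}\log P$ by Theorem~\ref{construction}(iii).
\end{proof}

\subsection{Some consequences}

Parts (ii) and (iii) of Theorem~\ref{construction} give the answer to Solymosi's question.

\begin{corollary}\label{answer}
For every $k\geq2$ there are arbitrarily large finite sets $\M$ of non-singular real $k\times k$ matrices in which every sum-regular subset has size
\[
O\left(\frac{(\log\log\#\M)^{\binom k2+1}}{(\log\#\M)^{\binom k2}}\,\#\M\right).
\]
In particular, a constant as in \cite[Problem 3]{Solymosi} exists only for $k=1$.
\end{corollary}

The \textit{fractional chromatic number} of a finite graph is the least total weight of a family of independent sets, with non-negative weights, covering every vertex with weight at least $1$. It is at least the number of vertices divided by the size of a largest independent set, and at most the chromatic number. For an infinite graph we take the supremum over finite subgraphs.

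\begin{corollary}
Let $k\geq2$, and let $K$ be a field of characteristic zero. Then $\Gamma_k(K)$ has infinite fractional chromatic number.
\end{corollary}

\begin{proof}
The sets $\M$ of Theorem~\ref{construction} lie in $GL_k(\QQ)\subseteq GL_k(K)$. The independent sets of the subgraph induced on $\M$ are exactly the sum-regular subsets of $\M$.
\end{proof}

\begin{remark}
Theorem~\ref{main} also holds for rational matrices whose entries have numerators and denominators at most $H$ in absolute value. Only the lower bound needs comment. For each matrix, the product of the denominators of the entries and the numerator of the determinant is a non-zero integer of absolute value $H^{O(1)}$. The proof of Theorem~\ref{lower} goes through with this integer in place of the determinant. For arbitrary real matrices that proof is not available, and we make no claim that the rate in Corollary~\ref{answer} is optimal in that setting.
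\end{remark}

\begin{thebibliography}{99}

\bibitem{AJF} S. Akbari, M. Jamaali and S. A. Seyed Fakhari, The clique numbers of regular graphs of matrix algebras are finite, \textit{Linear Algebra Appl.} \textbf{431} (2009), 1715--1718.

\bibitem{AB} D. F. Anderson and A. Badawi, The total graph of a commutative ring, \textit{J. Algebra} \textbf{320} (2008), 2706--2719.

\bibitem{BM} M. Bardestani and K. Mallahi-Karai, On a generalization of the Hadwiger--Nelson problem, \textit{Israel J. Math.} \textbf{217} (2017), 313--335; arXiv:1507.05300.

\bibitem{Cameron} P. J. Cameron, Research problems from the BCC22, \textit{Discrete Math.} \textbf{311} (2011), 1074--1083.

\bibitem{CT} T. M. Cover and J. A. Thomas, \textit{Elements of Information Theory}, second edition, Wiley, 2006.

\bibitem{Davies} J. Davies, Chromatic number of spacetime is infinite, preprint, 2023.

\bibitem{Delsarte} P. Delsarte, An algebraic approach to the association schemes of coding theory, \textit{Philips Res. Rep. Suppl.} \textbf{10} (1973).

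\bibitem{GHRS} M. G\"o\"os, N. Harms, F. K. Richter and A. Sofronova, No constant-cost protocol for point--line incidence, preprint, 2026.

\bibitem{GT} B. Green and T. Tao, The quantitative behaviour of polynomial orbits on nilmanifolds, \textit{Ann. of Math.} \textbf{175} (2012), 465--540.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \textit{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem{Solymosi} J. Solymosi, The sum of nonsingular matrices is often nonsingular, \textit{Linear Algebra Appl.} \textbf{552} (2018), 159--165; arXiv:1801.07387.

\bibitem{Tao} T. Tao, The logarithmically averaged Chowla and Elliott conjectures for two-point correlations, \textit{Forum Math. Pi} \textbf{4} (2016), e8.

\bibitem{Tomon} I. Tomon, On the chromatic number of regular graphs of matrix algebras, \textit{Linear Algebra Appl.} \textbf{475} (2015), 154--162.

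\end{thebibliography}
\end{document}
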